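\documentclass{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bd}{\noindent {\sc Proof}.\ \ }
\newcommand{\LL}{{\mathcal L}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\DD}{{\mathbb D}^{d+1}}
\newcommand{\boundary}{{{\mathbb S}^d_\infty}}
\newcommand{\PPP}{{\mathcal P}}
\newcommand{\vol}{{\rm vol}}

\begin{document}

\title[A short proof of the dichotomy]
{A short proof of the dichotomy of harmonic measures of compact
hyperbolic laminations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A harmonic measure of a compact hyperbolic lamination attaches to
almost every leaf a measure class on the sphere at infinity.
Matsumoto proved that in the ergodic case its support is either
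almost always a point or almost always the whole sphere.
We give a short proof which needs no Brownian motion, ergodic theorem
or convex hull. It consists in integrating one mean value inequality.
The same method shows that the measure class is singular, unless the
ergodic harmonic measure is completely invariant.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\LL,g)$ be a {\em compact hyperbolic lamination}: $M$ is a
compact metric space, $\LL$ is a $C^2$ lamination with leaves of
dimension $d+1\geq2$, and $g$ is a leafwise $C^2$ metric of constant
curvature $-1$. (The conventions are recalled in Sect.\ 2.)
Write $\Delta$ for the Laplacian along the leaves.
A {\em harmonic measure} is a probability measure $m$ on $M$ which
annihilates $\Delta f$ whenever $f$ is continuous leafwise $C^2$.
It is {\em ergodic} if it is an extreme point of the convex set of
harmonic measures.

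Outside a saturated null set, the local densities of $m$ along a leaf
fit together into a positive harmonic function on its universal cover,
the hyperbolic space $\DD$. This function is the Poisson integral of a
measure $\mu$ on the sphere at infinity $\boundary$.

\begin{definition}
We say that $m$ has {\em Type I} if $\mu$ is supported at one point
for all the leaves of some saturated conull set, and {\em Type II} if
$\mu$ has full support for all the leaves of such a set.
\end{definition}

Our purpose is to give a short proof of the main theorem of
Matsumoto [Ma].

\begin{theorem} \label{main}
On a compact hyperbolic lamination, every ergodic harmonic measure
has Type I or Type II.
\end{theorem}

The only earlier proof we know is that of [Ma], where its idea is
traced back to Ghys. It builds the measure on the space of leafwise
Brownian paths and uses the ergodicity of the shift. The Birkhoff
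theorem, applied to a neighbourhood of the convex hull of the support
of $\mu$, is then played against the convergence of the paths at
infinity.

We argue as follows instead. Let $F(x)$ be the square of the visual
measure, seen from $x$, of the largest round cap which misses the
support of $\mu$. Let $AF(x)$ be the mean of $F$ over a small leafwise
ball around $x$. Then $AF\geq F$, and the inequality is strict unless
the support is a point or the whole sphere. But $m(AF)=m(F)$.

The largest visual gap is borrowed from Calegari ([Ca1] Sect.\ 3.3,
see also [Ca2] Sect.\ 3.2), whose work builds on Thurston's use of
harmonic measures. For foliations of 3-manifolds by hyperbolic
surfaces, he obtains a dichotomy of the same shape for invariant
subsets of the bundle of circles at infinity, by examining the
distributional Laplacian of the largest visual angle. Passing to the
square is familiar from Garnett's theorem on bounded leafwise harmonic
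functions, and the identity $m(AF)=m(F)$ is an elementary counterpart
of her diffusion invariance [Ga]. Our contribution is to combine these
devices into a proof of Theorem \ref{main}. The combination works in
every dimension, for sets which depend only measurably on the leaf,
and never differentiates $F$. No result of [Ma] or of Calegari is
assumed.

Sect.\ 2 recalls the standard material which is needed to state the
theorem, and checks that $\mu$ is measurable. Sect.\ 3 shows that $A$
preserves $m$. Theorem \ref{main} is proved in Sect.\ 4. Sect.\ 5 is a
complement, where the singularity theorem of [Ma] is recovered by
changing the function $F$.

\section{Harmonic measure}

The lamination is given by local charts $U\times Z$, with $U$ an open
ball and $Z$ a locally compact metric space. The coordinate changes
have locally the form $(u,z)\mapsto(\alpha(u,z),\beta(z))$. A function
is {\em continuous leafwise $C^2$} if its $u$-derivatives of order
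$0$, $1$ and $2$ are continuous in $(u,z)$. This regularity is
required of $\alpha$ and of $g$. The leafwise volume is written $\vol$.

We take for $\DD$ the Poincar\'e ball with origin $o$. The open
hyperbolic ball of centre $u$ and radius $\rho$ is $B(u,\rho)$, and
$B(\rho)=B(o,\rho)$. Since $M$ is compact, each leaf $L$ is complete,
and so admits a locally isometric covering $\pi:\DD\to L$, which we
simply call a {\em covering}. If two coverings satisfy
$\pi(u)=\pi'(u')$, then $\pi'=\pi\gamma$ and $\gamma u'=u$ for some
isometry $\gamma$ of $\DD$.

Take a continuous leafwise orthonormal frame along a small transversal
$Z$ through a given point. The leafwise exponential map then yields a
chart $B(3\rho)\times Z$ whose plaques are isometric copies of
$B(3\rho)$. We fix finitely many such charts $B(3\rho_i)\times Z_i$
for which the smaller sets $B(\rho_i)\times Z_i$ already cover $M$.
From now on a {\em chart} means one of these.

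The local description of harmonic measures is due to Garnett [Ga]
(see [Cn] for laminations). We include the usual proof.

\begin{theorem} \label{local}
A probability measure $m$ on $M$ is harmonic if and only if on each
chart $U\times Z$ it has the form
\begin{equation} \label{density}
dm=h(u,z)\,d\vol(u)\,d\nu(z),
\end{equation}
where $\nu$ is a finite measure and $h$ is a positive Borel function,
harmonic in $u$.
\end{theorem}

\bd
Let $m$ be harmonic, and disintegrate it on the chart as
$\int m_z\,d\nu(z)$, with a Borel family of probability measures $m_z$
on $U$. The test functions $a(u)b(z)$, where $a\in C_c^\infty(U)$ and
$b\in C_c(Z)$, give $m_z(\Delta a)=0$ for $z$ outside a Borel null
set. By separability this set can be taken independent of $a$.
By Weyl's lemma $m_z$ then has a harmonic density $h(\cdot,z)$, which
is positive by the minimum principle. It is Borel in $(u,z)$, being
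the limit of $m_z(B(u,1/n))/\vol(B(1/n))$. On the exceptional plaques
put $h=1$.

For the converse, a partition of unity reduces the equality
$m(\Delta f)=0$ to the case where $f$ has compact support in a chart.
There it is Green's formula on each plaque.
\qed

\begin{corollary} \label{01}
An ergodic harmonic measure $m$ gives mass $0$ or $1$ to each
saturated Borel set.
\end{corollary}

\bd
Otherwise the normalized restrictions of $m$ to the set and to its
complement have the form (\ref{density}). They are distinct harmonic
measures, and $m$ is a proper convex combination of them.
\qed

\medskip

Compare the expressions (\ref{density}) where two charts overlap.
By the uniqueness of disintegration, the local holonomy maps $\beta$
preserve the classes of the measures $\nu$. Moreover, off a null Borel
set of plaques, the ratio of the two densities is locally constant
along the leaves. Saturating this set involves only countably many
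compositions of holonomy maps, so its saturation is again Borel and
null. Denote the complement of the saturation by $M^*$.

Let $\pi$ be a covering of a leaf in $M^*$. Since $\DD$ is simply
connected, the lifted densities can be rescaled so as to patch
together. This gives a unique positive harmonic function $h_\pi$ on
$\DD$ which is locally a constant multiple of them and satisfies
$h_\pi(o)=1$. It is the {\em characteristic harmonic function} of
[Ma]. Another finite atlas gives the same function on almost every
leaf, as one sees by merging the two atlases.

Let $\sigma$ be the normalized Lebesgue measure on $\boundary$, and put
$$
k_\xi(u)=\Bigl(\frac{1-|u|^2}{|u-\xi|^2}\Bigr)^d,\qquad
P\mu(u)=\int_\boundary k_\xi(u)\,d\mu(\xi).
$$
We use the following classical facts about $\DD$ (see [St], and also
[AS] for (H2)).

\smallskip
(H1) A harmonic function is real analytic, and its mean over a ball
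relatively compact in its domain equals its value at the centre.

(H2) $P$ is a bijection from the finite nonnegative Borel measures on
$\boundary$ onto the nonnegative harmonic functions on $\DD$.

(H3) The visual probability measure $\sigma_u$ at $u$ is given by
$d\sigma_u(\xi)=k_\xi(u)\,d\sigma(\xi)$. For an isometry $\gamma$, we
have $\sigma_{\gamma u}=\gamma_*\sigma_u$ and
$k_{\gamma\xi}(\gamma u)=k_{\gamma\xi}(\gamma o)k_\xi(u)$.

\smallskip
Write $h_\pi=P\mu_\pi$, and let $K_\pi$ be the support of the
probability measure $\mu_\pi$. By (H3), a function $(P\mu)\circ\gamma$
is the Poisson integral of a measure equivalent to $\gamma^{-1}_*\mu$.
As $h_{\pi\gamma}$ is a constant multiple of $h_\pi\circ\gamma$, we get
\begin{equation} \label{equivariance}
K_{\pi\gamma}=\gamma^{-1}K_\pi.
\end{equation}

Given a chart $U\times Z$, write $U\times Z^*$ for its intersection
with $M^*$. For $z\in Z^*$ the map $u\mapsto(u,z)$ extends to a
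covering $\pi$, and we set $\mu_z=\mu_\pi$. Let $\PPP(\boundary)$ be
the compact space of probability measures on $\boundary$, with the
weak* topology.

\begin{lemma} \label{borel}
The map $Z^*\ni z\mapsto\mu_z\in\PPP(\boundary)$ is Borel.
\end{lemma}

\bd
Take a dense sequence $(u_j)$ in $U$. The map
$\mu\mapsto(P\mu(u_j))_j$ from $\PPP(\boundary)$ to $\R^\N$ is
continuous, and it is injective by analyticity and (H2). By
compactness it is a homeomorphism onto its image. It sends $\mu_z$ to
$(h(u_j,z)/h(o,z))_j$, which is Borel in $z$.
\qed

\section{The mean over a leafwise ball}

Put $r=\min_i\rho_i$ and $V=\vol(B(r))$. For a locally bounded Borel
function $f$ on $\DD$, let
$$
Af(u)=\frac1V\int_{B(u,r)}f\,d\vol.
$$
This operator commutes with the isometries. So for a bounded Borel
function $f$ on $M$, we can define $Af$ on $M$ by requiring
$(Af)\circ\pi=A(f\circ\pi)$ for every covering $\pi$.

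\begin{lemma} \label{mean}
Let $m$ be a harmonic measure and $f$ a bounded Borel function on $M$.
Then $Af$ is Borel and $m(Af)=m(f)$.
\end{lemma}

\bd
By linearity we may assume that $f$ vanishes outside
$B(\rho)\times Z$, where $B(3\rho)\times Z$ is a chart. A leafwise
geodesic of length less than $r$ which starts in $B(\rho)\times Z$
stays in $B(2\rho)\times Z$. Hence $Af$ vanishes outside the latter
set. On that set $Af(u,z)$ is the mean of $f(\cdot,z)$ over
$B(u,r)\subset B(3\rho)$, which is Borel in $(u,z)$. For each $z$,
Fubini's theorem and (H1) give
\begin{align*}
\int_{B(2\rho)}Af(u,z)\,h(u,z)\,d\vol(u)
&=\int_{B(\rho)}f(v,z)
\Bigl(\frac1V\int_{B(v,r)}h(u,z)\,d\vol(u)\Bigr)d\vol(v)\\
&=\int_{B(\rho)}f(v,z)\,h(v,z)\,d\vol(v).
\end{align*}
It remains to integrate against $\nu$.
\qed

\section{The dichotomy}

By a {\em cap} we mean an open round ball of $\boundary$ whose angular
radius lies in $(0,\pi)$. Isometries of $\DD$ act on $\boundary$ by
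M\"obius transformations, so they permute the caps. For a nonempty
closed set $K\subset\boundary$, define $F_K:\DD\to[0,1]$ by
$$
F_K(u)=\sup\{\sigma_u(C)^2;\ C\mbox{ is a cap disjoint from }K\},
$$
where $\sup\emptyset=0$. This function is lower semicontinuous, and by
(H3)
\begin{equation} \label{FK}
F_{\gamma K}(\gamma u)=F_K(u)\quad\mbox{for any isometry }\gamma.
\end{equation}
Clearly $F_K\equiv0$ if $K=\boundary$, and $F_K\equiv1$ if $K$ is a
point.

\begin{lemma} \label{cap}
If $K$ is neither a point nor $\boundary$, then $0<F_K<1$ and
$AF_K>F_K$ everywhere on $\DD$.
\end{lemma}

\bd
By (\ref{FK}) it is enough to check this at $o$. Let $e\in\boundary$
be a point farthest from $K$, at angular distance $\theta$. We have
$\theta>0$ since $K\neq\boundary$, and $\theta<\pi$ since $K$ contains
two points. The cap $C$ of centre $e$ and radius $\theta$ misses $K$,
and no cap of larger radius does. Thus the function
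$\omega(u)=\sigma_u(C)$ satisfies
$$
F_K\geq\omega^2\ \mbox{ on }\DD,\qquad F_K(o)=\omega(o)^2\in(0,1).
$$
Now $\omega=P(\chi_C\sigma)$ is harmonic. It is not constant by (H2),
since $\chi_C\sigma$ is not a multiple of $\sigma$. By analyticity it
is not constant on $B(r)$ either. Using $A\omega(o)=\omega(o)$, we get
$$
AF_K(o)-F_K(o)\geq A(\omega^2)(o)-\omega(o)^2
=A\bigl((\omega-\omega(o))^2\bigr)(o)>0,
$$
as required.
\qed

\medskip

Let $m$ be a harmonic measure. Define $F:M\to[0,1]$ by $F=0$ outside
$M^*$, and by $F\circ\pi=F_{K_\pi}$ for each covering $\pi$ of a leaf
in $M^*$. This is consistent by (\ref{equivariance}) and (\ref{FK}).

\begin{lemma} \label{Fborel}
The function $F$ is Borel.
\end{lemma}

\bd
Enumerate as $C_1,C_2,\ldots$ the caps with rational radius and with
centre in a fixed countable dense set. Any compact subset of a cap $C$
lies in some $C_j\subset C$, so these caps suffice in the definition
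of $F_K$. An open set misses the support of a measure exactly when it
is null. Hence on $U\times Z^*$ we have
$$
F(u,z)=\sup_j\ \sigma_u(C_j)^2\,\chi_{Y_j}(z),\qquad
Y_j=\{z\in Z^*;\ \mu_z(C_j)=0\}.
$$
The function $\mu\mapsto\mu(C_j)$ is lower semicontinuous, so $Y_j$ is
Borel by Lemma \ref{borel}.
\qed

\medskip
\noindent
{\sc Proof of Theorem \ref{main}.}\ \
Divide $M^*$ into three saturated sets $M_{\rm I}$, $M_{\rm II}$ and
$M_{\rm III}$, according as $K_\pi$ is a point, the whole sphere, or
neither. By Lemma \ref{cap} they are the parts of $M^*$ where $F=1$,
$F=0$ and $0<F<1$ respectively, and so they are Borel. The function
$AF-F$ vanishes outside $M_{\rm III}$, where $F$ is constant on each
leaf, and it is positive on $M_{\rm III}$ by Lemma \ref{cap}. Its
integral is zero by Lemma \ref{mean}. Therefore $m(M_{\rm III})=0$.
If $m$ is ergodic, then one of $M_{\rm I}$ and $M_{\rm II}$ is conull
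by Corollary \ref{01}.
\qed

\section{The singularity}

A harmonic measure is {\em completely invariant} when $h_\pi$ is
constant for almost every leaf. The next theorem was proved in [Ma] by
reversing the Brownian motion. Alvarez [Al] gave another proof for
foliated manifolds, by means of the foliated geodesic flow. It too
follows from Lemma \ref{mean}.

\begin{theorem}
Suppose that the harmonic measure $m$ is ergodic and not completely
invariant. Then for all the leaves of a saturated conull set,
$\mu_\pi$ is singular to $\sigma$ and $h_\pi$ is unbounded.
\end{theorem}

\bd
Given a positive harmonic function $h=P\mu$, write
$\mu=\psi^2\sigma+\mu^s$, with $\psi\geq0$ and $\mu^s$ singular to
$\sigma$. The function $w(u)=\int\psi\,d\sigma_u$ is harmonic, and
$w^2\leq h$ by the Cauchy--Schwarz inequality. By (H3), replacing $h$
by $c\,h\circ\gamma$ replaces $w$ by $\sqrt c\,w\circ\gamma$. So,
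taking $h=h_\pi$, the formula $G\circ\pi=w^4/h^2$ defines a function
$G:M^*\to[0,1]$, which we extend by $0$. It is Borel by Lemma
\ref{borel}, because the density of $\mu_z$ has the jointly Borel
version
$$
\psi_z(\xi)^2=\liminf_{n\to\infty}
\frac{\mu_z(C(\xi,1/n))}{\sigma(C(\xi,1/n))},
$$
where $C(\xi,1/n)$ is the cap of centre $\xi$ and radius $1/n$.

On a leaf where $\mu_\pi$ is singular, $G$ vanishes. On any other leaf
of $M^*$ we have $w>0$. The function $s^4/t^2$ is strictly convex on
$(0,\infty)^2$, since its Hessian has positive diagonal entries and
determinant $8s^6/t^6$. Jensen's inequality and (H1) give
$$
A(w^4/h^2)\geq(Aw)^4/(Ah)^2=w^4/h^2,
$$
and the inequality is strict at every point unless $w$ and $h$ are
both constant. By Lemma \ref{mean}, $h_\pi$ is therefore constant on
almost every leaf of the saturated Borel set $\{G>0\}$. By hypothesis
this set cannot be conull, so it is null by Corollary \ref{01}.
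This proves the singularity.

Finally, if $h_\pi\leq c$, then (H2) applied to $c-h_\pi$ gives
$\mu_\pi\leq c\,\sigma$, which is impossible for a singular
probability measure.
\qed

\end{document}
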